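\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\dist}{dist}

\title{A Simple Approximation Scheme for Capacitated Clustering\\in Low Dimension with $(1+\varepsilon)k$ Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In capacitated $k$-median and $k$-means, no center may serve more than $U$ clients. Cheng, Mo and Ding recently proved that $k+\lfloor\eps k\rfloor$ centers allow a constant approximation ratio in polynomial time, provided that capacities are uniform and soft and that either the clients or the locations have bounded doubling dimension. Their ratios are $3-2\eps$ for $k$-median and $9-8\eps$ for $k$-means, and the latter drops to $5-4\eps$ in Euclidean space.

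We give a short, self-contained proof of their theorem, for every exponent $z\ge1$ and in all of its settings. The proof yields more: the ratio is $1+\delta$ for any fixed $\delta>0$. The algorithm is deterministic.

The method is to peel balls off the metric space, each time at the smallest scale at which a ball is heavy. Constantly many centers suffice for each of the resulting parts, so a part can be solved by enumeration, and a knapsack divides the centers among the parts. The clients whose optimal center lies in another part are few, and the extra centers serve them.
\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}\label{sec:intro}

A warehouse or a server can handle only a limited demand, and a clustering that places such resources has to observe the limit. In \emph{capacitated $(k,z)$-clustering}, the input is a multiset $P$ of $n$ clients and a set $F$ of locations in a metric space, together with integers $k$ and $U$. We open at most $k$ centers at locations of $F$ and assign at most $U$ clients to each. The goal is to minimize the sum of the $z$-th powers of the assignment distances, which gives $k$-median for $z=1$ and $k$-means for $z=2$. Capacities in this paper are \emph{uniform}, since all centers share the bound $U$, and \emph{soft}, since a location may be used more than once.

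The uncapacitated problems have polynomial-time approximation schemes in metrics of bounded doubling dimension~\cite{FRS19,CFS21}. With capacities, a client need not use its nearest center, and the known scheme for these metrics takes quasi-polynomial time. It has been made polynomial for $k$-median in the plane~\cite{Coh20}.

One way around this difficulty is to keep the capacities exact and to open up to
\[
K:=k+\lfloor\eps k\rfloor
\]
centers~\cite{Li15,Li16}. Cheng, Mo and Ding~\cite{CMD26} showed that this gives a ratio bounded independently of $\eps$ in \emph{low dimension}, by which they mean that at least one of $P$ and $F$ has doubling dimension at most a constant $D$. Their proof, to our knowledge the only one so far, is long. We replace it by an elementary one.

\subsection{Our Results}

We write $\OPT$ for the least cost of a solution with at most $k$ centers. The set $F$ is finite, except in the \emph{Euclidean setting}, where $F=\R^d$ and $d$ is part of the input.

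\begin{theorem}[Approximation scheme]\label{thm:main}
Fix $D\ge1$, $z\ge1$ and $\eps,\delta\in(0,1]$. There is a deterministic polynomial-time algorithm for uniform soft capacities in low dimension that opens at most $K$ centers, respects the capacities, and has cost at most $(1+\delta)\OPT$. This holds both for finite $F$ and in the Euclidean setting.
\end{theorem}

The main theorem of Cheng, Mo and Ding is an immediate consequence. It involves the constant $\beta^*_z$, the least value of $u+2^zv$ over all triples $(u,g,v)$ with $|1+t|^z\le u+gt+v|t|^z$ for all real $t$. For example, $\beta_1^*=3$ and $\beta_2^*=5$.

\begin{corollary}[{\cite[Theorem~1.1]{CMD26}}]\label{cor:cmd}
In the setting of Theorem~\ref{thm:main}, a solution with at most $K$ centers and cost at most $(\beta-(\beta-1)\eps+\delta)\OPT$ can be computed in deterministic polynomial time, where $\beta=3^z$ for finite $F$ and $\beta=\beta^*_z$ in the Euclidean setting.
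\end{corollary}
\begin{proof}
Every such triple has $u\ge1$ (take $t=0$) and $v\ge0$ (add the inequalities for $t$ and $-t$, and let $t\to\infty$). So $\beta\ge1$ in both cases, and $\beta-(\beta-1)\eps=1+(\beta-1)(1-\eps)\ge1$.
\end{proof}

Theorem~\ref{thm:main} also answers the first open question of~\cite{CMD26} in its version with $(1+\eps)k$ centers, which asks for an approximation scheme in $\R^d$. We do not treat the additional results of that paper on hard capacities, non-uniform capacities and general metrics.

\paragraph{Running time.}
For fixed $z$ and $\delta\le1/2$, the algorithm takes time $(n+|F|)^{\varphi}$, or $d\cdot n^\varphi$ in the Euclidean setting, with $\varphi=(D/(\eps\delta))^{O(D)}$. The degree in~\cite{CMD26} is $(D/(\eps\delta))^{O(D/\delta)}$ when $P\cup F$ has doubling dimension at most $D$, and it is doubly exponential in $D$ when only one side has.

\begin{table}[ht]
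\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Setting & Centers & Time & $k$-median & $k$-means\\
\midrule
\cite{Li16}, any metric & $(1+\eps)k$ & polynomial & $O(\eps^{-2}\log\frac1\eps)$ & ---\\
\cite{Coh20}, doubling & $k$ & quasi-polynomial & $1+\delta$ & $1+\delta$\\
\cite{CMD26}, low dimension & $(1+\eps)k$ & polynomial & $3-2\eps+\delta$ & $9-8\eps+\delta$\\
\cite{CMD26}, low dimension, Euclidean & $(1+\eps)k$ & polynomial & $3-2\eps+\delta$ & $5-4\eps+\delta$\\
\midrule
Theorem~\ref{thm:main} & $(1+\eps)k$ & polynomial & $1+\delta$ & $1+\delta$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios when no capacity is exceeded.}\label{tab:comparison}
\end{table}

\paragraph{Comparison.}
Table~\ref{tab:comparison} lists the ratios. The proof in~\cite{CMD26} starts from an approximation scheme for the uncapacitated problem. It then needs a rescue lemma for transport forests, a family of hierarchical decompositions derandomized by hashing, and a dynamic program over a network of portals. It adds a compression lemma for the case that only one side is low-dimensional, and certificates and subgradient descent for Euclidean space. None of these is used here. Our algorithm consists of two greedy procedures, an enumeration and a knapsack, and the only algorithm that we take from the literature is minimum-cost flow. The idea of decomposing an instance into parts of bounded value is not ours; it comes from uncapacitated facility location~\cite{CLMS13,HJKY25}. Section~\ref{sec:related} gives the sources of the individual steps.

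\subsection{Organization}
After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:approach} explains the approach and states a structure theorem. Section~\ref{sec:proof} proves it, and Section~\ref{sec:soft} derives Theorem~\ref{thm:main}. Sections~\ref{sec:related} and~\ref{sec:open} discuss earlier work and open questions.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Capacitated $(k,z)$-clustering]
Let $P$ be a multiset of $n$ \emph{clients} and $F$ a set of \emph{locations} in a metric space $(V,\dist)$, and let $k$ and $U$ be positive integers with $n\le kU$. A \emph{solution} opens centers at locations, possibly several at one location, and assigns each client to a center, at most $U$ clients to each. A client $p$ served at location $y$ costs $\dist(p,y)^z$, and the \emph{cost} of the solution is the sum over all clients.
\end{definition}

We may assume $k,U\le n$. Until Section~\ref{sec:euclid}, $F$ is finite and $V$ consists of the points of $P$ and $F$. Like~\cite{CMD26}, we charge unit time for arithmetic and for $z$-th powers; Appendix~\ref{app:bits} removes this assumption.

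\paragraph{Doubling dimension.}
Let $B(x,r)=\{y\in V:\dist(x,y)\le r\}$. A set $X\subseteq V$ has \emph{doubling dimension} at most $D$ if for all $x\in X$ and $r>0$, at most $2^D$ balls of radius $r/2$ around points of $X$ cover $X\cap B(x,r)$.

\begin{fact}[Packing~\cite{GKL03}]\label{fact:packing}
For such a set $X$, a point $x\in X$ and $0<s\le r$, a subset of $X\cap B(x,r)$ with pairwise distances greater than $s$ has at most $(4r/s)^D$ points.
\end{fact}
\begin{proof}
Halve the radius $\lceil\log_2(2r/s)\rceil$ times. This gives at most $(4r/s)^D$ balls of radius at most $s/2$, and no two points of the subset share a ball.
\end{proof}

\paragraph{The low-dimensional side.}
From now on, $X$ is whichever of $P$ and $F$ has doubling dimension at most $D$, viewed as a set of points. The \emph{position} $\bar p$ of a client $p$ is a point of $X$ nearest to $p$. For $x\in X$, let $\hat x$ be a location nearest to $x$. Thus $\bar p=p$ if $X=P$, and $\hat x=x$ if $X=F$. The next fact is the only place where the two cases differ.

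\begin{fact}\label{fact:sides}
For every client $p$, every location $y$ and every $x\in X$,
\begin{align}
\dist(\bar p,y)&\le2\dist(p,y),\label{eq:position}\\
\dist(p,\hat x)&\le\dist(p,y)+2\min\{\dist(\bar p,x),\ \dist(y,x)\}.\label{eq:detour}
\end{align}
\end{fact}
\begin{proof}
In both cases $\dist(p,\bar p)\le\dist(p,y)$, which gives~\eqref{eq:position}. Since $\dist(x,\hat x)\le\dist(x,y)$, we have $\dist(p,\hat x)\le\dist(p,y)+2\dist(y,x)$. It remains to prove~\eqref{eq:detour} with $\dist(\bar p,x)$. If $X=P$, then $\dist(p,\hat x)\le\dist(p,x)+\dist(x,y)\le\dist(p,y)+2\dist(\bar p,x)$. If $X=F$, then $\dist(p,\hat x)\le\dist(p,\bar p)+\dist(\bar p,x)\le\dist(p,y)+\dist(\bar p,x)$.
\end{proof}

\paragraph{Normalization.}
For a vector $v$ indexed by the clients, let $\|v\|=(\frac1n\sum_p|v_p|^z)^{1/z}$. This is a norm by Minkowski's inequality. The analysis refers to one fixed optimal solution, in which client $p$ is served at location $c_p$ at distance $\ell_p=\dist(p,c_p)$. So $\OPT=n\|\ell\|^z$. We call the instance \emph{normalized} if
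\[
\tfrac12\le\|\ell\|\le1 .
\]
Section~\ref{sec:finite} achieves this by guessing a scale. Finally, let
\[
f:=n/k\le U .
\]
In a normalized instance, $f$ is the optimal cost per center, up to a constant factor.

\section{Overview of Our Approach}\label{sec:approach}

We want to split the instance into parts that need only constantly many centers each. This section describes how the parts are chosen and what happens to the clients that a split separates from their optimal centers. The accuracy is controlled by a small constant $\eta$.

\subsection{Parts and Guards}

A crude uncapacitated solution with $O(k)$ centers, the \emph{anchors}, tells us where the cost lies. Each anchor gets weight $f$, and each client gets a weight of at least $1$ that bounds the cost of reaching an anchor. The total weight is $O(fk)$. For a large constant $L$, we repeatedly remove a smallest ball with weight at least $Lf$, after enlarging it until little weight lies near its boundary. This produces $O(k/L)$ parts. There are so few parts that we can afford a net of constant size around each. The net points and the anchors near the boundaries are the \emph{guards}.

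A client is \emph{cut} if its position and its optimal center fall into different parts. If the client or its anchor is far from that center, relative to the ball that separates them, then some net point serves the client almost as well. Otherwise the client is near the boundary, and such clients have little total weight.

\paragraph{The obstacle.}
Without capacities, one center at each guard would suffice. With capacities, we must also bound the \emph{number} of clients sent to guards. We do so by never removing a ball whose radius is below a large constant. In a normalized instance the average client travels a distance of at most $1$, so by Markov's inequality few clients can cross the boundary of such a ball from afar. The price is that a ball of the minimum radius may be arbitrarily heavy. But the net of such a ball is so dense that all of its clients can move to guards. They then fill no more centers, up to rounding, than they occupied before.

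\subsection{The Structure Theorem}

Both uses of the guards are captured by charging $1/U$ of a center for each client sent to one.

\begin{definition}[Local solution]\label{def:local}
Let $V_1,\dots,V_m$ be a partition of $V$ into \emph{parts}, let $Z\subseteq X$ be a set of \emph{guards}, and let $\kappa$ be an integer. A \emph{local solution} opens at most $\kappa$ centers for each part, at arbitrary locations. A client $p$ with $\bar p\in V_t$ is either assigned to a center opened for $V_t$ or sent to a guard $x\in Z$, in which case it is served at $\hat x$. A center takes at most $U$ clients, and a guard takes any number. The cost is defined as for solutions. The \emph{size} is the number of centers plus $1/U$ times the number of clients sent to guards.
\end{definition}

\begin{theorem}[Structure theorem]\label{thm:structure}
Fix $D,z\ge1$, $\eps\in(0,1]$ and $0<\eta\le\eps/500$. There are an integer $\kappa=(D/\eta)^{O(zD)}$ and a deterministic algorithm that computes parts $V_1,\dots,V_m$ and guards $Z$ in time $(n+|F|)^{O(1)}$, with the following guarantee. If the instance is normalized, then some local solution has size at most $(1+\eps)k-|Z|$ and cost at most $(1+2200\eta)^z\,\OPT$.
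\end{theorem}

In a local solution, different parts interact only through the bound on the size. This is why a knapsack can find the best one.

\section{Proof of the Structure Theorem}\label{sec:proof}

We construct the anchors in Section~\ref{sec:anchors} and the parts and guards in Section~\ref{sec:peel}. Section~\ref{sec:cut} finds a guard for every cut client, and Section~\ref{sec:combine} builds the local solution.

\subsection{Anchors}\label{sec:anchors}

\begin{lemma}[Anchors]\label{lem:anchors}
In polynomial time, one can compute a set $T\subseteq X$ of \emph{anchors} and, for every client $p$, a number $\rho_p\ge1$ and an anchor $a_p$ with $\dist(\bar p,a_p)\le\rho_p$, such that $f|T|\le\sum_p\rho_p^z$. If the instance is normalized, then $\|\rho\|\le66$.
\end{lemma}
\begin{proof}
\emph{Construction.}
Start with $T=\emptyset$ and all clients unmarked, and run rounds $r=1,2,4,\dots$. In round $r$, as long as some ball $B(x,r)$ with $x\in X$ contains the positions of at least $f/r^z$ unmarked clients, add $x$ to $T$ and mark these clients. At the end of the round, also mark every client whose position is within distance $r$ of $T$. Let $\rho_p$ be the round in which $p$ is first marked. Once $r^z\ge f$, a single unmarked client suffices to create an anchor, so all clients are marked after $O(\log n)$ rounds. Each new anchor marks clients whose values $\rho_p^z$ sum to at least $f$. Hence $f|T|\le\sum_p\rho_p^z$.

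\emph{One optimal cluster.}
Let $Q\neq\emptyset$ be the set of clients of one optimal center, located at $c$. Define $R_Q>0$ by
\[
|Q|\,R_Q^z=2\Bigl(f+\sum_{p\in Q}\dist(\bar p,c)^z\Bigr).
\]
By Markov's inequality, at least $|Q|/2\ge f/R_Q^z$ clients of $Q$ have their position in $B(c,R_Q)$. Let $r$ be the smallest of $1,2,4,\dots$ with $r\ge2R_Q$, so that $r\le1+4R_Q$. These positions are pairwise within distance $r$, and there are at least $f/r^z$ of them, so one of these clients is marked by the end of round $r$. From then on, $\dist(c,T)\le R_Q+r$. Every $p\in Q$ is therefore marked no later than the first round that is at least $\dist(\bar p,c)+R_Q+r$. With~\eqref{eq:position}, this gives
\[
\rho_p\le2\bigl(\dist(\bar p,c)+R_Q+r\bigr)\le4\ell_p+10R_Q+2 .
\]

\emph{All clusters.}
In a normalized instance, $\sum_Q|Q|R_Q^z\le2(kf+2^zn)\le6^zn$. Taking norms in the last display gives $\|\rho\|\le4+10\cdot6+2=66$.
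\end{proof}

We now regard clients and anchors as weighted \emph{items} at points of $X$. Client $p$ is an item of weight $\rho_p^z\ge1$ at $\bar p$, and every anchor is an item of weight $f$. Let $w(S)$ be the weight of the items in a set $S\subseteq V$, and let $W=w(V)$. In a normalized instance,
\begin{equation}\label{eq:W}
W\le2\sum_p\rho_p^z\le2\cdot66^z\,n .
\end{equation}

\subsection{Peeling Balls}\label{sec:peel}

The construction uses the constants
\[
\gamma=\eta^z,\qquad J=\Bigl\lceil\frac D\gamma\Bigr\rceil,\qquad r_0=\frac{2J}\eta,\qquad M=\Bigl\lceil\Bigl(\frac{8J}{\eta^3}\Bigr)^{D}\Bigr\rceil,\qquad L=\frac M\gamma,\qquad\kappa=\Bigl\lceil\frac{4^DL}\gamma\Bigr\rceil .
\]
It chooses sets $B_1,B_2,\dots$ in turn. Let $w_t(S)=w(S\setminus(B_1\cup\dots\cup B_{t-1}))$ be the weight that remains in $S$ before step $t$. If $w_t(V)<Lf$, we set $B_t=V$ and $m=t$, and stop. Otherwise, step $t$ does the following.
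\begin{enumerate}
\item Let $r_t$ be the smallest $r\ge r_0$ such that $w_t(B(u,r))\ge Lf$ for some $u\in X$. Let $u_t\in X$ maximize $w_t(B(u_t,r_t))$, and let $h_t=r_t/(2J)$. Note that $h_t\ge1/\eta$.
\item Choose $R_t\in\{r_t+h_t,\ r_t+3h_t,\ \dots,\ 2r_t-h_t\}$ with
\begin{equation}\label{eq:thin}
w_t\bigl(B(u_t,R_t+h_t)\bigr)\le(1+\gamma)\,w_t\bigl(B(u_t,R_t-h_t)\bigr).
\end{equation}
Let $B_t=B(u_t,R_t)$, and call $S_t=B(u_t,R_t+h_t)\setminus B(u_t,R_t-h_t)$ its \emph{shell}.
\item Let $N_t$ be a maximal subset of $X\cap B(u_t,r_t/\eta)$ that contains $u_t$ and has pairwise distances greater than $\eta^2h_t$.
\end{enumerate}
The radius $R_t$ exists. Indeed, the doubling property and the choice of $u_t$ give $w_t(B(u_t,2r_t))\le2^Dw_t(B(u_t,r_t))$. If all $J$ candidates violated~\eqref{eq:thin}, the weight would grow between these two radii by a factor greater than $(1+\gamma)^J\ge2^{\gamma J}\ge2^D$. Every step removes an item, and $r_t$ is either $r_0$ or a distance between points of $X$, so the construction takes polynomial time.

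The parts are $V_t=B_t\setminus(B_1\cup\dots\cup B_{t-1})$ for $t=1,\dots,m$. An item is a \emph{boundary item} if it lies in $S_t\setminus(B_1\cup\dots\cup B_{t-1})$ for some $t<m$. The set $Z$ of guards consists of the nets $N_1,\dots,N_{m-1}$ and the anchors that are boundary items. By maximality of the nets,
\begin{equation}\label{eq:net}
\dist(x,Z)\le\eta^2h_t\qquad\text{for all }t<m\text{ and all }x\in X\cap B(u_t,r_t/\eta).
\end{equation}
This applies in particular to the points of $X\cap B_t$, since $R_t\le2r_t\le r_t/\eta$.

\begin{lemma}[Parts and guards]\label{lem:parts}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The boundary items have total weight at most $\gamma W$, and $|Z|\le2\gamma W/f$.
\item Every part $V_t$ is \emph{light}, meaning that $w(V_t)\le\gamma\kappa f$, or \emph{fine}, meaning that every point of $X\cap V_t$ is within distance $\eta$ of $Z$.
\end{enumerate}
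\end{lemma}
\begin{proof}
(a) By~\eqref{eq:thin}, $w_t(S_t)\le\gamma w_t(B_t)=\gamma w(V_t)$, and summing over $t$ gives the first claim. It follows that at most $\gamma W/f$ anchors are boundary items. Each part other than the last has weight at least $Lf$, and $|N_t|\le M$ by Fact~\ref{fact:packing}. So the nets have at most $MW/(Lf)=\gamma W/f$ points in total.

(b) The last part is light. Let $t<m$. If $r_t=r_0$, then $\eta^2h_t=\eta$, and $V_t$ is fine by~\eqref{eq:net}. If $r_t>r_0$, then by the minimality of $r_t$, every ball of radius $r_t/2$ around a point of $X$ has remaining weight less than $Lf$. At most $4^D$ such balls cover $X\cap B(u_t,2r_t)$, so $w(V_t)\le4^DLf\le\gamma\kappa f$.
\end{proof}

\subsection{Cut Clients}\label{sec:cut}

Client $p$ is \emph{cut} if $\bar p$ and $c_p$ lie in different parts. Let $s_p=2\ell_p+\rho_p$. By~\eqref{eq:position}, the three points $\bar p$, $a_p$ and $c_p$ are pairwise within distance $s_p$.

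\begin{lemma}[A guard for every cut client]\label{lem:cut}
Let $p$ be a client.
\begin{enumerate}[label=(\alph*)]
\item If $\bar p$ and $a_p$ lie in different parts, then $\dist(\bar p,Z)\le2\rho_p$.
\item If $p$ is cut, then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $p$ is a boundary item and $\dist(\bar p,Z)\le2\rho_p$;
\item $s_p>1/\eta$ and $\min\{\dist(\bar p,Z),\dist(c_p,Z)\}\le4\eta s_p$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that two points lie in different parts, and let $t<m$ be the smaller index of these parts. We say that step $t$ \emph{separates} the points. Then neither point lies in $B_1\cup\dots\cup B_{t-1}$, and exactly one lies in $B_t$. By the triangle inequality, every point within distance $h_t$ of both lies in the shell $S_t$.

(a) Let step $t$ separate $\bar p$ and $a_p$. If $\rho_p\le h_t$, then $a_p\in S_t$, so $a_p$ is a guard. If $\rho_p>h_t$, then by~\eqref{eq:net}, whichever of the two points lies in $B_t$ is within distance $\rho_p$ of $Z$. In both cases, $\dist(\bar p,Z)\le2\rho_p$.

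(b) Let step $t$ separate $\bar p$ and $c_p$.

\emph{Case $s_p\le h_t$.}
Both $\bar p$ and $a_p$ lie in $S_t$, so $p$ is a boundary item. If $a_p$ is in the same part as $\bar p$, then it avoids $B_1\cup\dots\cup B_{t-1}$ and is a guard. If not, (a) applies. Either way, (i) holds.

\emph{Case $s_p>h_t$.}
Then $s_p>1/\eta$. If $\bar p\in B(u_t,r_t/\eta)$, then $\dist(\bar p,Z)\le\eta s_p$ by~\eqref{eq:net}. Otherwise $c_p$ is the point that lies in $B_t$, and
\[
s_p\ge\dist(\bar p,c_p)\ge r_t/\eta-2r_t\ge r_t/(2\eta).
\]
Since $u_t$ is a guard, $\dist(c_p,Z)\le2r_t\le4\eta s_p$. Either way, (ii) holds.
\end{proof}

\subsection{Putting the Parts Together}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let the instance be normalized, so that~\eqref{eq:W} holds and $\|s\|\le2+66=68$. We turn the optimal solution into a local one. Whenever we send a client $p$ to a guard, we pick the guard $x$ that minimizes $\dist(p,\hat x)$. By~\eqref{eq:detour} with $y=c_p$, the client then travels at most
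\begin{equation}\label{eq:guard}
\ell_p+2\min\{\dist(\bar p,Z),\ \dist(c_p,Z)\}.
\end{equation}

\emph{The local solution.}
Send all cut clients to guards. For a part $V_t$, let $k_t$ be the number of optimal centers located in $V_t$, and let $Q_t$ be the set of clients with position in $V_t$ that are not cut. These $k_t$ centers serve all of $Q_t$, so $|Q_t|\le k_tU$. We distinguish three cases.
\begin{enumerate}
\item If $k_t\le\kappa$, open these centers for $V_t$ and keep the assignment of $Q_t$.
\item If $k_t>\kappa$ and $V_t$ is fine, send $Q_t$ to guards. This adds $|Q_t|/U\le k_t$ to the size.
\item Otherwise $k_t>\kappa$ and $V_t$ is light. Serve each $p\in Q_t$ with $a_p\in V_t$ at the location $\hat a_p$, opening $\lceil j/U\rceil$ centers for an anchor with $j$ such clients. Send the rest of $Q_t$ to guards. Since $U\ge f$ and clients have weight at least $1$, this adds at most
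\[
|T\cap V_t|+|Q_t|/U\ \le\ w(V_t)/f\ \le\ \gamma\kappa\ \le\ \kappa\ <\ k_t
\]
to the size. In particular, at most $\kappa$ centers are opened for $V_t$.
\end{enumerate}

\emph{The size.}
The sets $Q_t$ contribute at most $\sum_tk_t\le k$. By Lemma~\ref{lem:cut}(b), a cut client is a boundary item or has $s_p>1/\eta$. There are at most $\gamma W$ clients of the first kind by Lemma~\ref{lem:parts}(a), and at most $\eta^z68^zn$ of the second kind by Markov's inequality. Each contributes $1/U\le1/f$. As $|Z|\le2\gamma W/f$, the size plus $|Z|$ is at most
\[
k+\frac{\eta^z(3W+68^zn)}f\ \le\ k+7(68\eta)^zk\ \le\ k+476\eta k\ \le\ (1+\eps)k .
\]

\emph{The cost.}
Let $\ell'_p$ be the distance that $p$ travels in the local solution. Let $E$ consist of the clients that are boundary items and the clients of case~3. We claim that
\begin{equation}\label{eq:new}
\ell'_p\ \le\ \ell_p+8\eta s_p+4\rho_p\mathbf 1_{E}(p).
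\end{equation}
For cut clients, this follows from~\eqref{eq:guard} and Lemma~\ref{lem:cut}(b). In case~1, $\ell'_p=\ell_p$. In case~2, \eqref{eq:guard} gives $\ell'_p\le\ell_p+2\eta$, and $s_p\ge1$. In case~3, a client served at $\hat a_p$ travels at most $\ell_p+2\rho_p$ by~\eqref{eq:detour}, and the others travel at most $\ell_p+4\rho_p$ by~\eqref{eq:guard} and Lemma~\ref{lem:cut}(a). This proves~\eqref{eq:new}.

A part of case~3 has weight at most $\gamma\kappa f\le\gamma k_tf$, so together these parts weigh at most $\gamma kf=\gamma n$. Hence $\sum_{p\in E}\rho_p^z\le\gamma(W+n)\le(133\eta)^zn$, that is, $\|\rho\mathbf 1_E\|\le133\eta$. Taking norms in~\eqref{eq:new} and using $\|\ell\|\ge1/2$, we get
\[
\|\ell'\|\ \le\ \|\ell\|+8\cdot68\,\eta+4\cdot133\,\eta\ \le\ (1+2200\eta)\|\ell\| .
\]
The cost $n\|\ell'\|^z$ is therefore at most $(1+2200\eta)^z\OPT$.
\end{proof}

\section{Uniform Soft Capacities}\label{sec:soft}

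It remains to find a good local solution and to reduce the Euclidean setting to a finite one.

\subsection{Proof of Theorem~\ref{thm:main} for Finitely Many Locations}\label{sec:finite}

Let $\eta=\min\{\eps/500,\ \delta/(4400z)\}$, so that $(1+2200\eta)^z\le e^{\delta/2}\le1+\delta$.

\emph{Guessing the scale.}
We have $\OPT=0$ exactly when every client sits at a location and $\sum_x\lceil n_x/U\rceil\le k$, where $n_x$ clients sit at the point $x$. In that case we output the solution of cost $0$. Otherwise, $\lambda=\max_p\ell_p$ is one of the at most $n|F|$ positive distances between a client and a location, and $\lambda/n\le\|\ell\|\le\lambda$. So dividing all distances by $\lambda/2^i$ normalizes the instance for some integer $0\le i\le\log_2n$. We run the steps below for all candidates for $\lambda$ and $i$, and we return the solution that is cheapest in the original distances. If we are not told which side is $X$, we try both, abandoning a run in which some radius $R_t$ does not exist.

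\emph{Solving the parts.}
Compute the parts and guards of Theorem~\ref{thm:structure}. An \emph{option} for a part $V_t$ is a multiset of $j\le\kappa$ locations together with an integer $0\le g\le n$, where $g=0$ if $Z=\emptyset$. It uses $jU+g$ \emph{units}. Its cost is the least cost of serving the clients with position in $V_t$ by $j$ centers at these locations, when up to $g$ clients may go to guards instead. This is a minimum-cost flow problem, in which the guards act as one more server, with capacity $g$ and with cost $\min_{x\in Z}\dist(p,\hat x)^z$ for client $p$.

\emph{Combining the parts.}
Select one option for each part so that at most $U((1+\eps)k-|Z|)$ units are used in total and the cost is minimum. The number of units is at most $2n^2$, so the usual knapsack recursion, over the parts and the units used so far, does this in polynomial time. The result is a cheapest local solution of size at most $(1+\eps)k-|Z|$, if there is one. For the right scale, it exists and costs at most $(1+\delta)\OPT$.

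\emph{Opening centers at the guards.}
If $j$ clients are sent to the guard $x$, open $\lceil j/U\rceil$ centers for them at $\hat x$. Now all capacities are respected, and the cost is unchanged. The number of centers is at most the size plus $|Z|$, hence at most $(1+\eps)k$. Being an integer, it is at most $K$.

The running time is $(n+|F|)^{\kappa+O(1)}$. For fixed $z$ and $\delta\le1/2$, we have $\kappa=(D/(\eps\delta))^{O(D)}$. \qed

\subsection{Euclidean Space}\label{sec:euclid}

The algorithm above allows $F$ to have any dimension when $P$ is low-dimensional. So any polynomial set of good candidate centers will do. Shenmaier~\cite{She19,She21} constructed sets with the following property. We include a short proof, which uses Maurey's sampling argument~\cite{Pis81}.

\begin{lemma}[Candidate centers]\label{lem:candidates}
Let $P\subset\R^d$ be finite, let $\theta\in(0,1]$ and $q=\lceil\theta^{-4}\rceil$, and let $\Gamma$ be the set of all averages of $q$ points of $P$, with repetitions allowed. For every $y\in\R^d$, some $y'\in\Gamma$ satisfies $\dist(p,y')\le(1+2\theta)\dist(p,y)$ for all $p\in P$.
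\end{lemma}
\begin{proof}
\emph{Projection.}
Let $r=\dist(y,P)$, let $Q$ be the set of points of $P$ within distance $r/\theta$ of $y$, and let $y_0$ be the point of the convex hull of $Q$ nearest to $y$. Projecting onto a convex set does not increase the distance to any of its points, so $\dist(p,y_0)\le\dist(p,y)$ for $p\in Q$. For $p\notin Q$, we have $\dist(y,y_0)\le r\le\theta\dist(p,y)$. Thus $\dist(p,y_0)\le(1+\theta)\dist(p,y)$ for all $p\in P$.

\emph{Sampling.}
Write $y_0$ as the mean of a random point of $Q$. This point is always within distance $r/\theta$ of $y_0$. The average of $q$ independent copies therefore has expected squared distance at most $r^2/(\theta^2q)\le\theta^2r^2$ from $y_0$. So some $y'\in\Gamma$ has $\dist(y',y_0)\le\theta r\le\theta\dist(p,y)$ for all $p\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the Euclidean setting]
We may assume that $P$ is the low-dimensional side, because a subset of a space of doubling dimension $D$ has doubling dimension at most $2D$. Compute $\Gamma$ for $\theta=\delta/(12z)$; it has at most $n^q$ points. Replacing every optimal center $y$ by $y'$ and keeping the assignment multiplies the cost by at most $(1+2\theta)^z\le e^{\delta/6}$. Now run the algorithm of Section~\ref{sec:finite} with $F=\Gamma$, $X=P$ and accuracy $\delta/3$. It opens at most $K$ centers, at cost at most $e^{\delta/6}(1+\delta/3)\OPT\le(1+\delta)\OPT$. The degree of the running time grows by the factor $q$, and $d$ affects only the time to compute a point or a distance.
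\end{proof}

As in~\cite{CMD26}, the centers can be made distinct when $\OPT>0$. Some optimal center then serves clients at two different points, so $\|\ell\|\ge r_{\min}/(2n)$, where $r_{\min}$ is the least positive distance between clients. Moving every center by at most $\theta r_{\min}/(2n)$ thus adds at most $\theta\|\ell\|$ to the norm of the distances, which a smaller $\delta$ absorbs.

\section{Related Work}\label{sec:related}

\paragraph{Capacitated clustering.}
Li~\cite{Li15,Li16} gave the first algorithms for capacitated $k$-median with $(1+\eps)k$ centers, and Dai and Li~\cite{DL26} recently found simpler ones. They work in every metric, with ratios that grow as $\eps\to0$. In doubling metrics, Cohen-Addad~\cite{Coh20} obtained ratio $1+\delta$ with $k$ centers in quasi-polynomial time. The problem studied here is that of Cheng, Mo and Ding~\cite{CMD26}, and so is the idea of letting a small reserve of extra centers absorb the clients that a decomposition handles badly.

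\paragraph{Decompositions in low dimension.}
The closest technique is that of Huang, Jiang, Krauthgamer and Yue~\cite{HJKY25} for uncapacitated facility location with uniform opening costs, which builds on work of Czumaj, Lammersen, Monemizadeh and Sohler~\cite{CLMS13}. They scan a random hierarchical decomposition from the bottom up, detach a cluster when its value passes a constant threshold, pay for a net in each part, and solve the parts separately. We follow this plan with greedily chosen balls in place of the hierarchy. What we add is the treatment of capacities and of the bound on the number of centers: the minimum radius $r_0$, the charge of $1/U$ for a client sent to a guard, and cases~2 and~3 in Section~\ref{sec:combine}.

Bhattiprolu and Har-Peled~\cite{BH16} repeatedly remove a small ball with many points and insulate it by guards, and we borrow their term. Splitting an instance at the smallest dense scale is also a step of the approximation schemes for the traveling salesman and Steiner forest problems in doubling metrics~\cite{BGK16,CHJ18}. The choice of the radius in~\eqref{eq:thin} is standard region growing~\cite{Awe85,LR99}. Cohen-Addad, Feldmann and Saulpic~\cite{CFS21} move rarely occurring, badly cut clients to their centers in an approximate solution, as we do with boundary clients. Driemel, H\"ockendorff, Psarros, Sohler and Yue~\cite{DHPSY26} gave uncapacitated schemes when only one side is low-dimensional, and they too use nets of enlarged balls.

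\paragraph{Greedy facility location.}
The procedure of Lemma~\ref{lem:anchors} is a coarse version of the greedy algorithms of Mettu and Plaxton~\cite{MP03} and of Jain, Mahdian and Saberi~\cite{JMS02}, with opening cost $f$.

\section{Conclusion and Open Questions}\label{sec:open}

With $\eps k$ extra centers, capacities cease to be a global constraint in low dimension: the clients that tie different regions together fit into the extra centers. Two questions remain beyond this argument.
\begin{enumerate}
\item \emph{Exactly $k$ centers.} The guards need extra centers. Is there a polynomial-time approximation scheme in doubling metrics that uses none?
\item \emph{Hard and non-uniform capacities.} We open as many centers of capacity $U$ at a guard as we like. Can ratio $1+\delta$ be reached with $(1+\eps)k$ centers when each location can be used only once, or when capacities vary?
\end{enumerate}

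\section*{AI Methodology}
The proofs and the text of this paper were produced by an AI model. They have not been refereed or verified by a proof assistant.

\appendix
\section{Implementation with Rational Numbers}\label{app:bits}

Suppose that the distances, or the coordinates in the Euclidean setting, are rational, and that $z$-th powers can be approximated to any precision in polynomial time. Take $D$, $1/\eta$ and $1/\theta$ to be integers. The following changes keep all numbers rational and of polynomial length.

\paragraph{Distances.}
In the Euclidean setting, $\Gamma$ is rational. Following~\cite{CMD26}, round the distances on $P\cup\Gamma$ up to rationals within a factor $1+\theta$, and pass to the shortest-path metric. Every distance grows by a factor between $1$ and $1+\theta$. The doubling dimension of $P$ at most doubles, because an old ball of radius $r/4$ lies in a new ball of radius $r/2$. Once the distances are rational, so are all radii in the algorithm.

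\paragraph{Weights.}
Use $\gamma=\eta^{\lceil z\rceil}$. This is allowed since the analysis needs only $\gamma\le\eta^z$. For each round $r$ of Lemma~\ref{lem:anchors}, use a fixed rational number in $[r^z,2r^z]$ in place of $r^z$, both in the threshold and as the weight of the clients marked in that round. The bound on $\|\rho\|$ is unaffected, and the bound~\eqref{eq:W} doubles. Halving $\eta$ makes up for this in Section~\ref{sec:combine}.

\paragraph{Costs.}
In the flows, the knapsack and the final comparison, round each $\dist(p,y)^z$ up to a rational within a factor $1+\delta$. For fixed $z$, all these changes together multiply the cost by $1+O(\delta)$, so it suffices to run the algorithm with a proportionally smaller $\delta$.

\end{document}
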